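\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp local well-posedness for the generalized ZK equation\\ posed on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the $k$-generalized Zakharov--Kuznetsov equation on $\R\times\T$ is locally well-posed in $H^s$ for every $k\ge2$ and every $s\ge\max(\frac14,1-\frac2k)$. For $k\ge3$ the endpoint is the scaling-critical regularity. Below this range the flow map is not smooth, and for $k\geq3$ and $0<s<1-\frac2k$ we show norm inflation. The proof rests on a bilinear estimate that also gives the optimal $L^p$-Strichartz estimates for all finite $p\ge 2$, in particular an $L^5$ estimate without loss of derivatives.
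\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the generalized Zakharov--Kuznetsov (gZK) equation
\begin{equation}\label{gZK}
u_t+\partial_x\Delta u+\mu\,\partial_x(u^{k+1})=0,\qquad (x,y)\in\R\times\T .
\end{equation}
Here $u$ is real-valued, $\T=\R/2\pi\Z$, $\mu=\pm1$, and $k\ge2$ is an integer. The quadratic equation ($k=1$) models ion-acoustic waves in a magnetized plasma \cite{ZK74,LLS13}. Smooth solutions of \eqref{gZK} conserve the mass and the energy,
\[
\int u^2\,dxdy\qquad\text{and}\qquad \int\Big(\frac12|\nabla u|^2-\frac{\mu}{k+2}u^{k+2}\Big)dxdy .
\]
Two exponents limit what can be expected from the local theory. The scaling $u\mapsto\lambda^{2/k}u(\lambda^3t,\lambda x,\lambda y)$ leaves the $\dot H^{1-2/k}(\R^2)$ norm unchanged. Moreover, for $k=2$ the solutions that do not depend on $y$ solve the modified KdV equation, whose threshold for the contraction method is $s=\frac14$. We therefore set
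\[
s_0=s_0(k)=\max\Big(\frac14,\,1-\frac2k\Big).
\]

On $\R^2$ this regularity has been reached. Ribaud and Vento \cite{RV12} covered $s>1-\frac2k$ for $k\ge4$, Gr\"unrock \cite{G15} treated the critical spaces for $k\ge3$, and Kinoshita \cite{K22} obtained $s\ge\frac14$ for $k=2$. On the cylinder there is less dispersion. For $k=1$, where Molinet and Pilod \cite{MP15} proved well-posedness in $H^1(\R\times\T)$, the optimal range for the Picard iteration is indeed smaller than on $\R^2$; see Cao-Labora \cite{CL25}. For $k\ge2$, Farah and Molinet \cite{FM24} proved local well-posedness for $s>\frac56$ when $k=2$, and for $s$ close to $1$ when $k\ge3$. Nowicki-Koth \cite{NK25,NK26} then obtained what are, to our knowledge, the best results so far:
\[
s>\frac38\quad(k=2),\qquad s>\frac12\quad(k=3),\qquad s>1-\frac{16}{9k}\quad(k\ge4).
\]
(One arXiv version of \cite{NK25} states $s>\frac{11}{24}$ for $k=2$.) These results use an $L^4$-Strichartz estimate with an arbitrarily small loss of derivatives and an $L^6$ estimate with a loss of $\frac29+$ derivatives. The loss in $L^4$ was recently removed by Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz \cite{BHWY26}.

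Our main result closes the gap for every $k\ge2$, endpoint included. The spaces $Y^s_T$ and $X^{s,b}_T$ are defined in Section \ref{sec:prelim}. For $b>\frac12$ they satisfy $X^{s,b}_T\subset Y^s_T\subset C([0,T];H^s)$.

\begin{theorem}\label{LWP}
Let $k\ge2$ and $s\ge s_0(k)$. For every $u_0\in H^s(\R\times\T)$ there exist $T\in(0,1]$ and a solution $u\in Y^s_T$ of \eqref{gZK} with $u(0)=u_0$, which is unique in $Y^{s_0}_T$. The data-to-solution map is real analytic from a neighborhood of $u_0$ in $H^s(\R\times\T)$ into $Y^s_T$.

Assume in addition that $s>1-\frac2k$, which is automatic if $k=2$. Then the solution belongs to $X_T^{s,\frac12+\delta}$ for some $\delta=\delta(k,s)>0$, and the map is analytic into this space. Moreover, for any $\sigma\in[s_0,s]$ with $\sigma>1-\frac2k$, the time $T$ can be chosen to depend only on $k$, $s$, $\sigma$ and an upper bound for $\|u_0\|_{H^\sigma}$.
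\end{theorem}

The case $k\ge3$ relies on the endpoint $p=5$ of the following estimates for the free group $U(t)=e^{-t\partial_x\Delta}$. They contain the $L^4$ estimate of \cite{BHWY26}, and they lower the loss in $L^6$ to $\frac16$.

\begin{theorem}\label{Stri}
Let $2\le p<\infty$. The estimate
\[
\|U(t)f\|_{L^p([0,1]\times\R\times\T)}\lesssim\|f\|_{H^\sigma(\R\times\T)}
\]
holds if and only if $\sigma\ge\max(0,1-\frac5p)$.
\end{theorem}

Our last result shows that the range in Theorem \ref{LWP} cannot be enlarged.

\begin{theorem}\label{Ill}
\begin{itemize}
\item[(i)] Let $k\ge2$, $s<s_0(k)$ and $T>0$. The flow map of \eqref{gZK}, defined on smooth data, has no $C^{k+1}$ extension from a neighborhood of $0$ in $H^s(\R\times\T)$ into $C([0,T];H^s(\R\times\T))$.
\item[(ii)] Let $k\ge3$ and $0<s<1-\frac2k$. For every $\varepsilon>0$ there are $t_\varepsilon\in(0,\varepsilon)$ and a solution $u\in C([0,t_\varepsilon];H^\infty(\R\times\T))$ of \eqref{gZK} such that
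\[
\|u(0)\|_{H^s}<\varepsilon\qquad\text{and}\qquad\|u(t_\varepsilon)\|_{H^s}>\varepsilon^{-1}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $k=2$, part (i) is Bourgain's observation \cite{B97} on the modified KdV equation. The results of \cite{KPV01,CCT03} on that equation show that the flow is not even uniformly continuous on bounded sets when $0\le s<\frac14$. We do not decide whether a merely continuous flow exists in that range.
\end{remark}

\begin{remark}
A wave of frequency $(\xi,q)$ travels in the $x$ direction at speed $3\xi^2+q^2$. We perform a Whitney decomposition, in the manner of Tao, Vargas and Vega \cite{TVV98}, with respect to this single scalar quantity. The main new point is Proposition \ref{key}. For two waves of frequency $N$ whose speeds differ by about $W$, it improves the factor $(N/W)^{1/2}$ given by the method of \cite{MP15} to $W^{-1/2}+(NW)^{-1/6}$. Its proof starts from the quadratic form that Nowicki-Koth \cite{NK25} analyzed following Takaoka and Tzvetkov \cite{TT01}. This form degenerates when the output frequency is near the lines $3\xi^2=q^2$. There we use instead that a thin strip meets a thin annulus in few horizontal lines.
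\end{remark}

Section \ref{sec:prelim} fixes the notation and the function spaces. In Section \ref{sec:lwp} we prove the bilinear estimates and Theorem \ref{Stri}, then the multilinear estimates and Theorem \ref{LWP}. Theorem \ref{Ill} is proved in Section \ref{sec:ill}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $k$ and on the exponents involved. We put $A\wedge B=\min(A,B)$ and $A\vee B=\max(A,B)$. Functions in the linear and multilinear estimates may be complex-valued.

Frequencies are denoted by $\zeta=(\xi,q)\in\R\times\Z$, and $|S|$ is the product of Lebesgue and counting measure of $S\subset\R\times\Z$. The \emph{slices} of $S$ are the sets $\{\xi:(\xi,q)\in S\}$, $q\in\Z$. The group $U(t)$ has symbol $e^{it\omega(\zeta)}$, and we set
\[
\omega(\zeta)=\xi^3+\xi q^2,\qquad |\zeta|^2=3\xi^2+q^2=\partial_\xi\omega(\zeta),\qquad \zeta^\pm=\sqrt3\,\xi\pm q .
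\]
Up to a constant factor, $\zeta^\pm$ are the symmetrizing coordinates of Gr\"unrock and Herr \cite{GH14}. They satisfy
\[
(\zeta^+)^2+(\zeta^-)^2=2|\zeta|^2,\qquad \zeta^+\zeta^-=3\xi^2-q^2,\qquad \zeta^+-\zeta^-=2q .
\]
For $\zeta=\zeta_1+\zeta_2$ we have the identity
\begin{equation}\label{identity}
12\,\xi\Big(\omega(\zeta_1)+\omega(\zeta_2)-\tfrac14\omega(\zeta)\Big)=\big(|\zeta_1|^2-|\zeta_2|^2\big)^2+\zeta^+\zeta^-(q_1-q_2)^2 .
\end{equation}
To check it, write $\zeta_{1,2}=\frac12\zeta\pm(\xi',q')$. The bracket on the left is then $3\xi\xi'^2+2q\xi'q'+\xi q'^2$, while $|\zeta_1|^2-|\zeta_2|^2=6\xi\xi'+2qq'$ and $q_1-q_2=2q'$.

We denote by $P_S$ the Fourier multiplier with symbol $\one_S$. Unless otherwise stated, $N,K,M,L$ range over $\{1,2,4,\dots\}$. The operators $P_N$, $R_M$ and $Q_L$ are the sharp Fourier projections onto
\[
N\le|\zeta|<2N,\qquad M\le|\xi|<2M,\qquad L\le|\tau-\omega(\zeta)|<2L ,
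\]
respectively, where the lower bound is dropped when the index equals $1$. We write $R_{\ge M}=\sum_{M'\ge M}R_{M'}$, and similarly $R_{\le M}$ and $R_{<M}$. Bernstein's inequality reads $\|P_Nf\|_{L^\infty}\lesssim N\|f\|_{L^2}$.

\subsection{Function spaces}

Let $0<T\le1$ and $L^p_T=L^p([0,T]\times\R\times\T)$. The Bourgain space $X^{s,b}$ has the norm
\[
\|u\|_{X^{s,b}}^2=\sum_{N,L}N^{2s}L^{2b}\|P_NQ_Lu\|_{L^2}^2,
\]
and $X^{s,b}_T$ is the space of restrictions to $[0,T]$, with the quotient norm. For $0<\delta<\frac12$ we recall the linear estimate (see \cite{G96})
\begin{equation}\label{linX}
\Big\|U(t)f+\int_0^tU(t-t')F(t')\,dt'\Big\|_{X_T^{s,\frac12+\delta}}\lesssim\|f\|_{H^s}+\|F\|_{X^{s,-\frac12+\delta}} .
\end{equation}

At the critical regularity we use functions of bounded quadratic variation, following Koch and Tataru \cite{KT05} and Hadac, Herr and Koch \cite{HHK09}. Let $V^2_T$ be the space of right-continuous $u:[0,T]\to L^2(\R\times\T)$ for which, with $g(t)=U(-t)u(t)$,
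\[
\|u\|_{V^2_T}=\sup_t\|g(t)\|_{L^2}+\sup_{0\le t_0<\dots<t_n\le T}\Big(\sum_{j=1}^n\|g(t_j)-g(t_{j-1})\|_{L^2}^2\Big)^{1/2}<\infty .
\]
Then $Y^s_T$ is the Banach space of those $u\in C([0,T];H^s)$ for which
\[
\|u\|_{Y^s_T}^2=\sum_NN^{2s}\|P_Nu\|_{V^2_T}^2<\infty .
\]
The following properties are standard \cite{KT05,HHK09}. We include the short proofs in the form that we need.

\begin{lemma}\label{V2}
The following hold uniformly in $T\in(0,1]$.
\begin{itemize}
\item[(a)] If $F\in L^1([0,T];L^2)$, then
\[
\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{V^2_T}\lesssim\sup_{\|w\|_{V^2_T}\le1}\Big|\int_0^T\!\!\int wF\,dxdydt\Big| .
\]
\item[(b)] $\|Q_L(\one_{[0,T]}u)\|_{L^2}\lesssim(T\wedge L^{-1})^{1/2}\|u\|_{V^2_T}$ and $\|Q_Lw\|_{V^2_T}\lesssim L^{1/2}\|Q_Lw\|_{L^2}$. In particular $X^{s,b}_T\subset Y^s_T$ for $b>\frac12$.
\item[(c)] Let $2<r<\infty$. If $\|P_NU(t)f_1\,P_KU(t)f_2\|_{L^r_T}\le A\|f_1\|_{L^2}\|f_2\|_{L^2}$ for all $f_1,f_2$, then
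\[
\|P_Nu\,P_Kv\|_{L^r_T}\lesssim A\|P_Nu\|_{V^2_T}\|P_Kv\|_{V^2_T}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use $\ell^2$ duality in the definition of the norm. It suffices to test against $w=\sum_j\one_{[t_{j-1},t_j)}U(t)\phi_j$ with $\sum_j\|\phi_j\|_{L^2}^2=1$, and such a function has $V^2_T$ norm at most $3$.

(b) The bound by $T^{1/2}$ is clear. Let $g=\one_{[0,T]}U(-t)u$. For $h>0$,
\[
\int_\R\|g(t+h)-g(t)\|_{L^2}^2dt=\int_0^h\sum_{n\in\Z}\|g(t+(n+1)h)-g(t+nh)\|_{L^2}^2dt\lesssim h\|u\|_{V^2_T}^2 .
\]
Taking $h=1/L$ and using Plancherel's theorem gives the bound by $L^{-1/2}$. For the second estimate let $g=U(-t)Q_Lw$ and $\rho=L\|g\|_{L^2}^2+L^{-1}\|g'\|_{L^2}^2$, so that $\int\rho\,dt\lesssim L\|Q_Lw\|_{L^2}^2$. We have $\|g(t')-g(t)\|_{L^2}^2\lesssim\int_t^{t'}\rho$. This follows from the Cauchy--Schwarz inequality if $t'-t\le1/L$, and from Sobolev's inequality otherwise. Likewise $\sup_t\|g(t)\|_{L^2}^2\lesssim\int\rho\,dt$.

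(c) Let $u=P_Nu$ and $v=P_Kv$ have norm one, and let $g=U(-t)u$. For $n\ge0$ put $t_0=0$ and $t_{j+1}=\inf\{t>t_j:\|g(t)-g(t_j)\|_{L^2}>2^{-n}\}$. By right-continuity this stops after at most $4^n$ steps. It yields a step function $g_n$ with $\sup_t\|g-g_n\|_{L^2}\le2^{-n}$. Telescoping, we get $u=\sum_{n\ge0}u_n$, where $u_n$ is a free solution of norm $O(2^{-n})$ on each of $O(4^n)$ intervals partitioning $[0,T]$. Decompose $v$ in the same way. Then $\|u_nv_m\|_{L^r_T}\lesssim A2^{-n-m}(4^n+4^m)^{1/r}$, which is summable because $r>2$.
\end{proof}

\section{Local well-posedness theory}\label{sec:lwp}

\subsection{Strichartz and bilinear estimates}

In the next two statements $L_1,L_2$ are arbitrary positive numbers, $L=L_1\vee L_2$, and $u_1,u_2\in L^2(\R\times\R\times\T)$ satisfy
\begin{equation}\label{supp}
\widehat u_j(\tau,\zeta)=0\quad\text{unless}\quad\zeta\in S_j\ \text{ and }\ |\tau-\omega(\zeta)|\le2L_j .
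\end{equation}
Define
\[
B(\tau,\zeta)=\big\{\zeta_1\in S_1\cap(\zeta-S_2):\ |\tau-\omega(\zeta_1)-\omega(\zeta-\zeta_1)|\le4L\big\}.
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality, for any $S\subset\R\times\Z$,
\begin{equation}\label{CS}
\|P_S(u_1u_2)\|_{L^2}^2\lesssim(L_1\wedge L_2)\sup_{\tau\in\R,\,\zeta\in S}|B(\tau,\zeta)|\ \|u_1\|_{L^2}^2\|u_2\|_{L^2}^2 .
\end{equation}
The map $\xi_1\mapsto\omega(\zeta_1)+\omega(\zeta-\zeta_1)$ is a polynomial of degree at most two, with derivative $|\zeta_1|^2-|\zeta-\zeta_1|^2$. Hence
\begin{equation}\label{slice}
\big||\zeta_1|^2-|\zeta_2|^2\big|\ge W\ \text{on }S_1\times S_2\quad\Longrightarrow\quad\text{each slice of $B(\tau,\zeta)$ has measure }O(L/W).
\end{equation}
Suppose that $u_1=P_Nu_1$ and $u_2=P_Ku_2$ with $K\le N/4$. Then we may take $W=N^2/2$, and there are $O(K)$ non-empty slices. This gives the estimate of Molinet and Pilod.

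\begin{lemma}[\cite{MP15}]\label{MP}
If $K\le N/4$, then $\|P_Nu_1\,P_Ku_2\|_{L^2}\lesssim K^{1/2}N^{-1}(L_1L_2)^{1/2}\|u_1\|_{L^2}\|u_2\|_{L^2}$.
\end{lemma}

The next proposition deals with waves whose speeds are close to each other.

\begin{proposition}[Bilinear estimate]\label{key}
Let $N\ge1$ and $W>0$. Assume \eqref{supp} and the following, where $C_0$ is a fixed constant:
\begin{itemize}
\item[(i)] $|\zeta_1|\vee1\ge N$ on $S_1$, and the values of $|\zeta|^2$ on $S_1\cup S_2$ lie in an interval of length $4W$;
\item[(ii)] $|\xi|L\le C_0W^2$ on $S_1\cup S_2$;
\item[(iii)] either $\big||\zeta_1|^2-|\zeta_2|^2\big|\ge W$ on $S_1\times S_2$, or each slice of $S_1$ has measure at most $C_0L/W$.
\end{itemize}
Then
\begin{equation}\label{keyest}
\|u_1u_2\|_{L^2}\lesssim\big(W^{-1/2}+(NW)^{-1/6}\big)(L_1L_2)^{1/2}\|u_1\|_{L^2}\|u_2\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
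Put $\beta=1+W^{2/3}N^{-1/3}$, so that the first factor on the right of \eqref{keyest} is comparable to $(\beta/W)^{1/2}$. By (iii) and \eqref{slice}, each slice of $B(\tau,\zeta)$ has measure $O(L/W)$. In view of \eqref{CS}, the estimate therefore holds for any piece of the product for which $B(\tau,\zeta)$ has $O(\beta)$ non-empty slices.

The part of $S_1$ where $|\zeta_1|<1$ has only the slice $q_1=0$. So we may assume that $|\zeta_1|\ge N$ on $S_1$. The hypotheses and the norms in \eqref{keyest} are unchanged by the reflection $y\mapsto-y$, which exchanges $\zeta^+$ and $\zeta^-$. As in \cite{B93}, they are also unchanged if one $u_j$ is replaced by $\overline{u_j}$, which replaces $S_j$ by $-S_j$. After splitting $S_1$ and $S_2$ into finitely many parts, we may thus assume that
\begin{equation}\label{sector}
\zeta_1^+\ge|\zeta_1^-|\ \text{ on }S_1,\qquad\zeta_2^+\ge0\ \text{ on }S_2 .
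\end{equation}
Then $\zeta_1^+\ge|\zeta_1|\ge N$, and the output frequency $\zeta=\zeta_1+\zeta_2$ satisfies $\zeta^+\ge N$. We separate two contributions.

\smallskip
\noindent{\bf 1.} $|\zeta^-|\ge\beta$. Fix $(\tau,\zeta)$. By \eqref{identity}, (i) and (ii), every $\zeta_1\in B(\tau,\zeta)$ satisfies
\[
\zeta^+\zeta^-(2q_1-q)^2=12\,\xi\big(\tau-\tfrac14\omega(\zeta)\big)+O(W^2).
\]
Hence $(2q_1-q)^2$ lies in an interval of length $O(W^2/(N\beta))=O(\beta^2)$. This leaves $O(\beta)$ values of $q_1$.

\smallskip
\noindent{\bf 2.} $|\zeta^-|<\beta$. Write $u_j=\sum_{n\in\Z}u_{j,n}$, where $u_{j,n}$ has frequencies in the strip $n\beta\le\zeta_j^-<(n+1)\beta$. Only the products $u_{1,n_1}u_{2,n_2}$ with $|n_1+n_2|\le2$ contribute. By the triangle and Cauchy--Schwarz inequalities, it suffices to prove \eqref{keyest} for one such product.

Take two points of $S_1$ in the same strip, and call $a,a'$ their $\zeta^+$ coordinates and $b,b'$ their $\zeta^-$ coordinates. Let $d=|a-a'|$. By (i) and \eqref{sector},
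\[
d\,(a+a')\le8W+|b-b'|\,(|b|+|b'|)\le8W+\beta(a+a').
\]
If $d>2\beta$, then $d(a+a')\le16W$. Since $a+a'\ge N\vee d\ge(Nd)^{1/2}$, this gives $d^{3/2}\le16WN^{-1/2}\le16\beta^{3/2}$. Thus $d\lesssim\beta$ in all cases. It follows that $2q_1=\zeta_1^+-\zeta_1^-$ takes $O(\beta)$ values on the part of $S_1$ in the strip, and the proof is complete.
\end{proof}

These estimates pass to free solutions with bounded frequencies. Indeed, choose $\chi\in\mathcal S(\R)$ with $\chi(0)=1$ and $\widehat\chi$ supported in $[-1,1]$. Take $u_j=\chi(Lt)U(t)f_j$ and $L_1=L_2=L\to0$. Condition (ii) holds for small $L$, and $L^{1/2}\|u_j\|_{L^2}=c\|f_j\|_{L^2}$. By Fatou's lemma, Lemma \ref{MP} and, under the first alternative in (iii), Proposition \ref{key} hold for $U(t)f_1\,U(t)f_2$, with $L_j^{1/2}\|u_j\|_{L^2}$ replaced by $\|f_j\|_{L^2}$.

We now describe the Whitney decomposition. Fix $W_0>0$ and consider the intervals $[nW,(n+1)W)$ with $n\in\{0,1,\dots\}$ and $W\in\{W_0,2W_0,4W_0,\dots\}$. We write $I\approx J$ if $I$ and $J$ have length $W_0$ and are equal or adjacent. We write $I\sim J$ if they have the same length, are neither equal nor adjacent, and have adjacent parents. The corresponding squares $I\times J$ partition $[0,\infty)^2$. Hence, with $u_I=P_{\{|\zeta|^2\in I\}}u$,
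\begin{equation}\label{Whitney}
uv=\sum_{I\approx J}u_Iv_J+\sum_{W\ge W_0}\ \sum_{I\sim J,\ |I|=W}u_Iv_J .
\end{equation}
In each of these terms $I\cup J$ lies in an interval of length $4|I|$, and $\operatorname{dist}(I,J)\ge|I|$ if $I\sim J$. Each interval has at most three partners in each relation. So every sum over $I,J$ at a fixed scale satisfies $\sum\|u_I\|_{L^2}\|v_J\|_{L^2}\le3\|u\|_{L^2}\|v\|_{L^2}$.

\begin{proposition}[$L^5$-Strichartz estimate]\label{L5}
Let $5\le p<\infty$, $K\le N$ and $0<T\le1$. Then
\begin{equation}\label{bip}
\|P_Nu\,P_Kv\|_{L^{p/2}_T}\lesssim\Big(\frac KN\Big)^{3/p}(NK)^{1-5/p}\|P_Nu\|_{V^2_T}\|P_Kv\|_{V^2_T},
\end{equation}
and consequently
\begin{equation}\label{Lp}
\|u\|_{L^p_T}\lesssim\|u\|_{Y_T^{1-5/p}}.
\end{equation}
\end{proposition}

\begin{proof}
We first observe that $|\{\zeta:n\le|\zeta|^2<n+1\}|\lesssim1$ for every integer $n\ge0$. Indeed, with $r=\lfloor\sqrt n\rfloor$, this measure is
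\[
\frac2{\sqrt3}\sum_{|q|\le r}\Big(\sqrt{n+1-q^2}-\sqrt{n-q^2}\Big)\lesssim\sum_{|q|\le r}\big(1+r(r-|q|)\big)^{-1/2}\lesssim1 .
\]
Let $f=P_Nf$ and $u=U(t)f$, and apply \eqref{Whitney} to $u^2$ with $W_0=1$. Only the scales $W\le4N^2$ occur. The observation above gives $\|u_I\|_{L^\infty}\lesssim|I|^{1/2}\|f_I\|_{L^2}$.

If $|I|=1$, this bound and the conservation of the $L^2$ norm give $\|u_I\|_{L^5_T}\lesssim\|f_I\|_{L^2}$. If $I\sim J$ and $|I|=W$, Proposition \ref{key} gives
\[
\|u_Iu_J\|_{L^{5/2}}\le\|u_Iu_J\|_{L^2}^{4/5}\|u_Iu_J\|_{L^\infty}^{1/5}\lesssim\Big(W^{-1/5}+\Big(\frac W{N^2}\Big)^{1/15}\Big)\|f_I\|_{L^2}\|f_J\|_{L^2}.
\]
The sum of the last bracket over dyadic $1\le W\le4N^2$ is bounded. Therefore
\begin{equation}\label{L5N}
\|P_NU(t)f\|_{L^5_T}\lesssim\|f\|_{L^2}.
\end{equation}

Now let $u,v$ be free solutions of unit $L^2$ norm. Bernstein's inequality gives $\|P_Nu\,P_Kv\|_{L^\infty}\lesssim NK$. If $K\le N/4$, Lemma \ref{MP} then yields
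\[
\|P_Nu\,P_Kv\|_{L^{5/2}_T}\lesssim(K^{1/2}N^{-1})^{4/5}(NK)^{1/5}=(K/N)^{3/5}.
\]
For $K>N/4$ the same bound follows from \eqref{L5N}. H\"older's inequality between $L^{5/2}$ and $L^\infty$ proves \eqref{bip} for free solutions, and Lemma \ref{V2}(c) extends it to $V^2_T$. Finally, \eqref{Lp} follows from $\|u\|_{L^p_T}^2\le2\sum_{K\le N}\|P_Nu\,P_Ku\|_{L^{p/2}_T}$ and Schur's test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stri}]
For $p\ge5$ the estimate is \eqref{Lp}, and for $2\le p<5$ it follows by interpolation with $L^2$. For the converse, first take $\widehat f=\one_{[0,1]\times\{N\}}$. The $L^p$ norm of $U(t)f$ does not depend on $N$, so $\sigma\ge0$. Next take $\widehat f=\one_{\{N\le\xi\le2N,\,|q|\le N\}}$. Then $|U(t)f|\gtrsim N^2$ when $N^3|t|$, $N|x|$ and $N|y|$ are small. Hence $N^{2-5/p}\lesssim N^{1+\sigma}$.
\end{proof}

For $k=2$ we need a second consequence of Proposition \ref{key}. It gains a quarter of a derivative in $x$ from one factor, whatever the frequency of the other.

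\begin{proposition}\label{quarter}
If $u_j=Q_{L_j}u_j$ for $j=1,2$, then
\begin{equation}\label{quart}
\|(R_{\ge M}u_1)\,u_2\|_{L^2}\lesssim M^{-1/4}(L_1L_2)^{11/24}\|u_1\|_{L^2}\|u_2\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $u_1=R_Mu_1$ and $u_2=R_{\le M}u_2$. Let $L=L_1\vee L_2$ and use \eqref{Whitney} with $W_0=(ML)^{1/2}$. We apply Proposition \ref{key} to each term, with $N=M$ and $W=|I|$. Conditions (i) and (ii) are clear, and so is (iii) when $I\sim J$.

Let $I\approx J$. If $M\ge2$, the slices of $\{|\xi|\ge M,\ |\zeta|^2\in I\}$ have measure $O(W_0/M)=O(L/W_0)$. If $M=1$, the slices of $S_1$ have measure at most $4\le4L/W_0$. So (iii) holds in this case too. Finally,
\[
\sum_{W\ge W_0}\big(W^{-1/2}+(MW)^{-1/6}\big)\lesssim M^{-1/4}L^{-1/12}\le M^{-1/4}(L_1L_2)^{-1/24},
\]
which proves \eqref{quart} under our assumption. In general we write
\[
(R_{\ge M}u_1)\,u_2=\sum_{M'\ge M}R_{M'}u_1\,R_{\le M'}u_2+\sum_{M'>M}(R_{<M'}R_{\ge M}u_1)\,R_{M'}u_2
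\]
and sum the resulting geometric series.
\end{proof}

\subsection{Multilinear estimates for gZK in $\R\times\T$}

We fix $k\ge2$ and set
\[
\gamma=\frac1{5k},\qquad\theta=\frac1{24}\ \text{ if }k=2,\qquad\theta=0\ \text{ if }k\ge3 .
\]
Given $w=P_{N_0}w$ and $u_j=P_{N_j}u_j$ for $1\le j\le k+1$, consider
\[
\Lambda=\int_0^T\!\!\int\partial_xw\;u_1\cdots u_{k+1}\,dxdydt .
\]
Let $N_1^*\ge\dots\ge N_{k+2}^*$ be the decreasing rearrangement of $N_0,\dots,N_{k+1}$. Then $\Lambda=0$ unless
\begin{equation}\label{top}
N_1^*\le2(k+1)N_2^*,
\end{equation}
which we assume from now on. Bernstein's inequality gives the crude bound
\begin{equation}\label{crude}
|\Lambda|\lesssim N_1^*\prod_{i=3}^{k+2}N_i^*\int_0^T\|w(t)\|_{L^2}\prod_{j=1}^{k+1}\|u_j(t)\|_{L^2}\,dt .
\end{equation}

\begin{proposition}\label{dyadic}
Let $G=\prod_{i=3}^{k+2}(N_i^*)^{s_0}(N_i^*/N_1^*)^\gamma$. For $0<T\le1$,
\begin{equation}\label{dyad}
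|\Lambda|\lesssim T^\theta G\,\|w\|_{V^2_T}\prod_{j=1}^{k+1}\|u_j\|_{V^2_T}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_{k+2}$ be the functions $N_0^{-1}\partial_xw,u_1,\dots,u_{k+1}$, ordered so that $v_i$ has frequency $N_i^*$.

\smallskip
\noindent{\bf 1.} $k\ge3$. Normalize all the $V^2_T$ norms to one. By \eqref{bip} with $p=5$ and \eqref{top},
\[
|\Lambda|\le N_1^*\|v_1v_4\|_{L^{5/2}_T}\|v_2v_5\|_{L^{5/2}_T}\|v_3\|_{L^5_T}\prod_{i=6}^{k+2}\|v_i\|_{L^\infty_T}\lesssim(N_1^*)^{-1/5}(N_4^*N_5^*)^{3/5}\prod_{i=6}^{k+2}N_i^* .
\]
The exponents $0,\frac35,\frac35,1,\dots,1$ of $N_3^*,\dots,N_{k+2}^*$ are nondecreasing, and their mean is $1-\frac9{5k}=s_0+\gamma$. Since the $N_i^*$ are nonincreasing, the right-hand side is at most $(N_1^*)^{-k\gamma}\prod_{i\ge3}(N_i^*)^{s_0+\gamma}=G$.

\smallskip
\noindent{\bf 2.} $k=2$. Assume first that $w=Q_{L_0}w$ and $u_j=Q_{L_j}u_j$ are defined for all times. Let $\Lambda'$ be the corresponding integral over $t\in\R$. Normalize the four space-time $L^2$ norms to one, and put $\Pi=L_0L_1L_2L_3$. We claim that
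\begin{align}
|\Lambda'|&\lesssim(N_1^*)^{1/2}\,\Pi^{11/24},\label{A}\\
|\Lambda'|&\lesssim(N_1^*)^{1/2}\Big(\frac{N_3^*N_4^*}{(N_1^*)^2}\Big)^{1/2}\Pi^{1/2}.\label{B}
\end{align}

To prove \eqref{A}, write $w=\sum_{M\le N_0}R_Mw$. The terms with $M\le4$ are $O(\Pi^{11/24})$ by two applications of \eqref{quart}, since $R_{\ge1}$ is the identity. For $M\ge8$, abbreviate $R_\ge=R_{\ge M/4}$ and $R_<=R_{<M/4}$. The product $R_<u_1\,R_<u_2\,R_<u_3$ does not contribute, so $u_1u_2u_3$ may be replaced by
\[
(R_\ge u_1)\,u_2u_3+(R_<u_1)(R_\ge u_2)\,u_3+(R_<u_1)(R_<u_2)(R_\ge u_3).
\]
In each term we pair $\partial_xR_Mw$ with one of the two factors not carrying $R_\ge$, and the factor carrying $R_\ge$ with the other. By \eqref{quart} the contribution is $O(M\cdot M^{-1/4}M^{-1/4}\,\Pi^{11/24})$. Summing over $M\le N_0$ gives \eqref{A}.

To prove \eqref{B}, note that $N_2^*\ge N_1^*/4$ by \eqref{top}, since these numbers are dyadic. There are three cases.
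\begin{itemize}
\item If $N_4^*>N_1^*/16$, then \eqref{B} follows from \eqref{A}.
\item If $N_4^*\le N_1^*/16<N_3^*$, then Lemma \ref{MP} and \eqref{quart} give
\[
|\Lambda'|\le N_1^*\|v_1v_4\|_{L^2}\|v_2v_3\|_{L^2}\lesssim(N_4^*)^{1/2}\Pi^{1/2}.
\]
\item If $N_3^*\le N_1^*/16$, then two applications of Lemma \ref{MP} give
\[
|\Lambda'|\le N_1^*\|v_1v_3\|_{L^2}\|v_2v_4\|_{L^2}\lesssim(N_1^*)^{-1}(N_3^*N_4^*)^{1/2}\Pi^{1/2}.
\]
\end{itemize}
In each case \eqref{B} follows.

We take the geometric mean of \eqref{A} and \eqref{B} with weights $\frac14$ and $\frac34$. Since $\gamma=\frac1{10}\le\frac18$, this yields
\begin{equation}\label{C}
|\Lambda'|\lesssim(N_3^*N_4^*)^{1/4}\Big(\frac{N_3^*N_4^*}{(N_1^*)^2}\Big)^{1/8}\Pi^{47/96}\le G\,\Pi^{47/96}.
\end{equation}
Finally, functions in $V^2_T$ are extended by zero and decomposed with the $Q_L$. By Lemma \ref{V2}(b),
\begin{equation}\label{sumL}
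\sum_LL^{47/96}\|Q_L(\one_{[0,T]}u)\|_{L^2}\lesssim T^{1/96}\|u\|_{V^2_T}.
\end{equation}
Applying this to the four factors gives \eqref{dyad}.
\end{proof}

We now sum over the frequencies. For a positive function $m$ on the dyadic numbers, define
\[
G_m=\prod_{i=3}^{k+2}m(N_i^*)\,(N_i^*/N_1^*)^{\gamma/2}
\]
if \eqref{top} holds, and $G_m=0$ otherwise.

\begin{lemma}\label{sum}
Let $m$ and $\tilde m$ be positive and nondecreasing, with $\tilde m(2N)\le A\,\tilde m(N)$. For nonnegative sequences $c_1,\dots,c_{k+1}$,
\[
\Big\|\tilde m(N_0)\sum_{N_1,\dots,N_{k+1}}G_m\prod_{j=1}^{k+1}c_j(N_j)\Big\|_{\ell^2_{N_0}}\lesssim\sum_{j=1}^{k+1}\|\tilde mc_j\|_{\ell^2}\prod_{i\ne j}\|mc_i\|_{\ell^2},
\]
with a constant depending only on $k$ and $A$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $N_1\ge\dots\ge N_{k+1}$. Then \eqref{top} gives $N_0\lesssim N_1$, hence $\tilde m(N_0)\lesssim\tilde m(N_1)$. We claim that
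\[
G_m\lesssim(N_0/N_1)^{\gamma/2}\prod_{j=2}^{k+1}m(N_j)(N_j/N_1)^{\gamma/2}.
\]
If $N_0\ge N_2$, this holds because $N_0$ and $N_1$ are the two largest frequencies, and so are comparable. If $N_0<N_2$, it holds because $N_1$ and $N_2$ are comparable and $m(N_0)\le m(N_2)$. Now sum over $N_2,\dots,N_{k+1}\le N_1$ by the Cauchy--Schwarz inequality, and apply Schur's test in $(N_0,N_1)$.
\end{proof}

To handle large data at the critical regularity we use a weaker norm on $Y^{s_0}_T$, which is small on short time intervals:
\[
\|u\|_{Z_T}^2=\sum_Nm_T(N)^2\|P_Nu\|_{V^2_T}^2,\qquad m_T(N)=N^{s_0}\big(1\wedge T^{1/3}N\big)^{\gamma/2}.
\]
By \eqref{Lp} we have $Y^{s_0}_T\subset L^{k+1}_T$. Indeed $Y^0_T\subset L^2_T\cap L^5_T$, and $1-\frac5{k+1}\le s_0$. Thus, for $u_j\in Y^{s_0}_T$, the product $u_1\cdots u_{k+1}$ is integrable, and
\[
\D(u_1,\dots,u_{k+1})(t)=\int_0^tU(t-t')\,\partial_x(u_1\cdots u_{k+1})(t')\,dt'
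\]
is well defined in $C([0,T];H^{-3})$. It is the limit of the same expression for the frequency truncations of the $u_j$.

\begin{proposition}\label{multi}
Let $s\ge s_0$ and $0<T\le1$. With constants independent of $T$,
\begin{align}
\|\D(u_1,\dots,u_{k+1})\|_{Z_T}&\lesssim T^\theta\prod_j\|u_j\|_{Z_T},\label{mZ}\\
\|\D(u_1,\dots,u_{k+1})\|_{Y^s_T}&\lesssim T^\theta\sum_j\|u_j\|_{Y^s_T}\prod_{i\ne j}\|u_i\|_{Z_T}.\label{mY}
\end{align}
If also $s>1-\frac2k$, there is $\delta>0$ such that
\begin{equation}\label{mX}
\|\D(u_1,\dots,u_{k+1})\|_{X_T^{s,\frac12+\delta}}\lesssim\prod_j\|u_j\|_{Y^s_T}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that \eqref{dyad} remains true with $G$ replaced by $G_{m_T}$. Put $H=T^{-1/3}$. If $N_1^*\ge H$, then $N_i^*/N_1^*\le1\wedge T^{1/3}N_i^*$, so that $G\le G_{m_T}$. If $N_1^*<H$, we use \eqref{crude} instead. As $1-s_0\ge\gamma$,
\[
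TN_1^*\prod_{i\ge3}N_i^*\le TH^{1+k(1-s_0)}\prod_{i\ge3}(N_i^*)^{s_0}(N_i^*/H)^\gamma\le TH^{1+k(1-s_0)}G_{m_T}.
\]
The factor $TH^{1+k(1-s_0)}$ equals $1$ for $k\ge3$ and $T^{1/6}$ for $k=2$, so it is at most $T^\theta$. By Lemma \ref{V2}(a) we conclude that
\[
\|P_{N_0}\D(P_{N_1}u_1,\dots,P_{N_{k+1}}u_{k+1})\|_{V^2_T}\lesssim T^\theta G_{m_T}\prod_j\|P_{N_j}u_j\|_{V^2_T}.
\]
Lemma \ref{sum} with $m=m_T$ now gives \eqref{mZ} for $\tilde m=m_T$, and \eqref{mY} for $\tilde m(N)=N^s$. Each dyadic piece is continuous in time, so the sum belongs to $Y^s_T$.

For \eqref{mX}, let $m(N)=N^s$. We claim that for some $\delta>0$, all $w=P_{N_0}Q_Lw$ and all $u_j=P_{N_j}u_j$,
\begin{equation}\label{Xdyad}
|\Lambda|\lesssim L^{\frac12-2\delta}G_m\|w\|_{L^2}\prod_j\|u_j\|_{V^2_T}.
\end{equation}
For $k=2$ this follows from \eqref{C} and \eqref{sumL}, with $2\delta=\frac1{96}$.

For $k\ge3$, consider the factor multiplying $\|w\|_{L^2}\prod_j\|u_j\|_{V^2_T}$. By \eqref{dyad} and Lemma \ref{V2}(b) it can be taken to be $GL^{1/2}$. By \eqref{crude} and $G\ge(N_1^*)^{-1/5}$ it can also be taken to be $G(N_1^*)^{k+2}$. Let $\eta=(s-s_0)\wedge\frac\gamma2>0$ and $\epsilon=k\eta/(k+2)$. The geometric mean of the two bounds, with weights $1-\epsilon$ and $\epsilon$, is
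\[
L^{\frac{1-\epsilon}2}G\,(N_1^*)^{k\eta}=L^{\frac{1-\epsilon}2}\prod_{i\ge3}(N_i^*)^{s_0+\eta}(N_i^*/N_1^*)^{\gamma-\eta}\le L^{\frac{1-\epsilon}2}G_m .
\]
This is \eqref{Xdyad} with $\delta=\epsilon/4$.

By duality, summation in $L$, and Lemma \ref{sum} with $\tilde m=m$, the norm of $\one_{[0,T]}\partial_x(u_1\cdots u_{k+1})$ in $X^{s,-\frac12+\delta}$ is $O(\prod_j\|u_j\|_{Y^s_T})$. Then \eqref{mX} follows from \eqref{linX}.
\end{proof}

\subsection{Proof of the LWP}

\begin{proof}[Proof of Theorem \ref{LWP}]
We solve the integral equation
\begin{equation}\label{Duh}
v=U(t)v_0-\mu\,\D(v,\dots,v).
\end{equation}
For $\kappa>0$, equip $Y^s_T$ with the equivalent norm $\|v\|_\kappa=\|v\|_{Z_T}+\kappa\|v\|_{Y^s_T}$. By \eqref{mZ} and \eqref{mY},
\[
\|\D(v_1,\dots,v_{k+1})\|_\kappa\le CT^\theta\prod_j\|v_j\|_\kappa ,
\]
with $C$ independent of $T$ and $\kappa$. Hence there is $\varepsilon_0=\varepsilon_0(k,s)>0$ with the following property. For $v_0$ in the open set
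\[
\mathcal U=\big\{v_0\in H^s:\ \|U(t)v_0\|_\kappa<\varepsilon_0T^{-\theta/k}\big\},
\]
the right-hand side of \eqref{Duh} is a contraction on the closed ball of radius $2\varepsilon_0T^{-\theta/k}$. It is a continuous polynomial in $(v_0,v)$, so by the implicit function theorem the fixed point depends analytically on $v_0\in\mathcal U$.

Given $u_0\in H^s$, dominated convergence shows that
\[
\|U(t)u_0\|_{Z_T}^2=\sum_Nm_T(N)^2\|P_Nu_0\|_{L^2}^2\longrightarrow0\qquad\text{as }T\to0 .
\]
We choose $T$ so that $T^{\theta/k}\|U(t)u_0\|_{Z_T}\le\varepsilon_0/2$, and then $\kappa$ so small that $u_0\in\mathcal U$. This proves existence and analyticity.

Let $\sigma\in[s_0,s]$ and $\eta=(\sigma-s_0)\wedge\frac\gamma2$. Then $m_T(N)\le T^{\eta/3}N^\sigma$, so the condition on $T$ holds as soon as $T^{\theta/k+\eta/3}\|u_0\|_{H^\sigma}$ is small enough. The exponent of $T$ is positive when $\sigma>1-\frac2k$, which gives the statement on the time of existence. The statement on $X_T^{s,\frac12+\delta}$ follows from \eqref{Duh}, \eqref{linX} and \eqref{mX}.

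Finally, let $u,v\in Y^{s_0}_T$ be two solutions with the same data. On any subinterval of length $T'$, the $Z_{T'}$ norm of $u$ is at most $\big(\sum_Nm_{T'}(N)^2\|P_Nu\|_{V^2_T}^2\big)^{1/2}$, which tends to $0$ with $T'$. The same holds for $v$. For small $T'$, \eqref{mZ} gives $\|u-v\|_{Z_{T'}}\le\frac12\|u-v\|_{Z_{T'}}$. So $u=v$ on $[0,T']$, and after finitely many steps on $[0,T]$.
\end{proof}

\section{Ill-posedness below the threshold}\label{sec:ill}

\subsection{Lack of smoothness of the flow map}

\begin{proof}[Proof of Theorem \ref{Ill}(i)]
We follow Bourgain's method \cite{B97} and may assume $T\le1$. Let $\phi\in H^\infty$ be real and put $u_\phi=U(t)\phi$. By the previous section, for small $\epsilon$ the solution with data $\epsilon\phi$ exists on $[0,1]$ and equals
\[
\epsilon u_\phi-\mu\epsilon^{k+1}\D(u_\phi,\dots,u_\phi)+O(\epsilon^{2k+1})
\]
in $Y^1_1$. A $C^{k+1}$ extension would therefore imply
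\begin{equation}\label{false}
\sup_{0\le t\le T}\|\D(u_\phi,\dots,u_\phi)(t)\|_{H^s}\lesssim\|\phi\|_{H^s}^{k+1}.
\end{equation}
Take $\widehat\phi=\one_E$ with $E=-E$. Suppose that $t\,|\omega(\zeta)-\sum_j\omega(\zeta_j)|\le1$ whenever $\zeta=\zeta_1+\dots+\zeta_{k+1}$ with all $\zeta_j\in E$. Then the Fourier transform of $\D(u_\phi,\dots,u_\phi)(t)$ at $\zeta$ has modulus $\gtrsim t\,|\xi|\,\one_E^{*(k+1)}(\zeta)$, where $\one_E^{*(k+1)}$ is the $(k+1)$-fold convolution.

For $k\ge3$, let $E=\{N\le|\xi|\le2N,\ |q|\le N\}$ and $t=cN^{-3}$ with $c$ small. The convolution is $\gtrsim N^{2k}$ when $|\xi-\frac32(k+1)N|\le N/4$ and $|q|\le N/2$. So \eqref{false} gives $N^{s+2k-1}\lesssim N^{(k+1)(s+1)}$, that is, $s\ge1-\frac2k$.

For $k=2$, let $E=\{||\xi|-N|\le N^{-1/2},\ q=0\}$, and consider $\zeta=(\xi,0)$ with $|\xi-N|\le N^{-1/2}$. Then
\[
\omega(\zeta)-\sum_j\omega(\zeta_j)=3(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)=O(1),
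\]
and the convolution is $\gtrsim N^{-1}$. For a small fixed $t$, \eqref{false} gives $N^{s-1/4}\lesssim N^{3s-3/4}$, that is, $s\ge\frac14$.
\end{proof}

\subsection{Norm inflation}

We use the small dispersion method of Christ, Colliander and Tao \cite{CCT03b}. The dispersionless limit of \eqref{gZK} is
\begin{equation}\label{Burgers}
w_t+c(w)w_x=0,\qquad c(w)=\mu(k+1)w^k .
\end{equation}
In this equation $y$ is only a parameter. So we can let the data oscillate rapidly in $y$ without shortening the life span.

\begin{lemma}\label{growth}
Let $0<s<1$ and $R>1$. There is a solution $w\in C^\infty([0,1]\times\R^2)$ of \eqref{Burgers}, with compact support, such that $\|w(1)\|_{\dot H^s(\R^2)}>R\,\|w(0)\|_{\dot H^s(\R^2)}>0$.
\end{lemma}

\begin{proof}
Let $\rho=1/(4R^2)$. Multiplying a nonzero $g\in C_c^\infty(\R^2)$ by a suitable constant, we can arrange that $\min\partial_x(c(g))=\rho-1$. Then $J(t)=1+t\,\partial_x(c(g))\ge\rho$ for $0\le t\le1$. Choose a nonzero $h\in C_c^\infty(\R^2)$ supported where $J(1)<2\rho$. For small $|\epsilon|$, the method of characteristics defines a smooth solution $\Phi(t,x,y,\epsilon)$ of \eqref{Burgers} on $[0,1]$, with support in a fixed compact set, by
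\[
\Phi\big(t,\,x+t\,c(g+\epsilon h),\,y,\,\epsilon\big)=(g+\epsilon h)(x,y).
\]
Let $z=\partial_\epsilon\Phi|_{\epsilon=0}$. Differentiating in $\epsilon$ and in $x$ gives $z(t,x+tc(g),y)=h/J(t)$. Therefore $z(0)=h$ and
\[
\|z(1)\|_{L^2}^2=\int\frac{h^2}{J(1)}\,dxdy\ge2R^2\|z(0)\|_{L^2}^2 .
\]

For large $n$, the function $w_n(t,x,y)=\Phi(t,x,y,n^{-s/2}\cos ny)$ also solves \eqref{Burgers}. By Taylor's formula,
\[
w_n=\Phi|_{\epsilon=0}+n^{-s/2}z\cos ny+r_n,\qquad\|r_n(t)\|_{L^2}\lesssim n^{-s},\quad\|r_n(t)\|_{H^1}\lesssim n^{1-s}.
\]
Thus $r_n(t)$ is bounded in $H^s$. Since $n^{-s}\|z(t)\cos ny\|_{\dot H^s}\to2^{-1/2}\|z(t)\|_{L^2}$, we obtain
\[
n^{-s/2}\|w_n(t)\|_{\dot H^s}\longrightarrow2^{-1/2}\|z(t)\|_{L^2}.
\]
We take $w=w_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ill}(ii)]
We may assume $\varepsilon<1$. Let $w$ be given by Lemma \ref{growth} with $R=4\varepsilon^{-2}$, and define $\alpha>0$ by $\alpha\|w(0)\|_{\dot H^s}=\varepsilon/2$. For large $\lambda$ we regard $w$ as a function on $\R\times\T_\lambda$, where $\T_\lambda=\R/2\pi\lambda\Z$. Set $A=\alpha\lambda^{1-s}$. The function
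\[
u(t,x,y)=A\,v(A^k\lambda t,\lambda x,\lambda y)
\]
solves \eqref{gZK} if and only if $v$ solves, on $\R\times\T_\lambda$,
\[
v_t+\nu\,\partial_x\Delta v+c(v)v_x=0,\qquad\nu=\lambda^2A^{-k}=\alpha^{-k}\lambda^{2-k(1-s)} .
\]
Since $s<1-\frac2k$, we have $\nu\to0$ as $\lambda\to\infty$.

Take $v(0)=w(0)$. By Theorem \ref{LWP}, $v$ exists and is smooth as long as its $H^3$ norm stays bounded. The difference $e=v-w$ satisfies $e(0)=0$ and
\[
e_t+\nu\,\partial_x\Delta e+c(w+e)\,e_x+\big(c(w+e)-c(w)\big)w_x=-\nu\,\partial_x\Delta w .
\]
The operator $\partial_x\Delta$ is skew-adjoint, and the Sobolev inequalities on $\R\times\T_\lambda$ are uniform in $\lambda\ge1$. So, while $t\le1$ and $\|e\|_{H^3}\le1$, the usual energy estimate gives
\[
\frac d{dt}\|e\|_{H^3}^2\le C_w\big(\|e\|_{H^3}^2+\nu^2\big),
\]
with $C_w$ independent of $\lambda$. By Gronwall's lemma and a continuity argument, for large $\lambda$ the solution $v$ exists on $[0,1]$ and $\sup_{[0,1]}\|e\|_{H^3}=O(\nu)$.

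Interpolation between $L^2$ and $H^1$ gives $\lambda^{1-s}\|e(t,\lambda\,\cdot)\|_{H^s(\R\times\T)}\lesssim\|e(t)\|_{H^1}=O(\nu)$. On the other hand, the convergence of Riemann sums on the Fourier side gives
\[
\lambda^{1-s}\|w(t,\lambda\,\cdot)\|_{H^s(\R\times\T)}\longrightarrow\|w(t)\|_{\dot H^s(\R^2)} .
\]
Let $t_\varepsilon=A^{-k}\lambda^{-1}$. As $\lambda\to\infty$ we have $t_\varepsilon\to0$ and
\[
\|u(0)\|_{H^s}\to\frac\varepsilon2,\qquad\|u(t_\varepsilon)\|_{H^s}\to\alpha\|w(1)\|_{\dot H^s}>\frac2\varepsilon .
\]
Taking $\lambda$ large completes the proof.
\end{proof}

\end{document}
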